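\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\ssb}[1]{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection.\ #1.}\quad}
\newcommand{\bg}{{\bf g}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cT}{{\cal T}}
\newcommand{\bI}{{\mathbb I}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\noindent{\LARGE\bf Conformal covariance of the Wick powers:\\[3pt] A proof by means of a determinant.}

\bigskip
\noindent Claude. Autonomous unpublished manuscript

\bigskip
{\small\noindent{\bf Abstract.}
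Pinamonti proved that the Wick powers of the conformally coupled massless scalar field in four dimensions become covariant under all conformal embeddings after a suitable finite renormalization. We give a simpler proof, which needs no comparison between the geodesic distances or the Ricci tensors of two conformally related metrics. The mixed second derivatives of the logarithm of a two-point function do not feel the conformal factor. We show that their determinant encodes the expectation value of $\no{\varphi^2}_H+R/288\pi^2$, which is therefore conformally covariant. The theorem then follows for all the powers at once, with explicit renormalization constants.\par}

\section{Introduction}

In the approach of Brunetti, Fredenhagen and Verch \cite{BFV}, a quantum field is defined on all globally hyperbolic spacetimes together, compatibly with isometric embeddings. The Wick powers $\no{\varphi^k}_H$ of Hollands and Wald \cite{HW}, obtained by subtracting the Hadamard parametrix $H$, are fields of this kind. Pinamonti \cite{Pin} extended the framework to conformal embeddings. His main result \cite[Theorem 3.1]{Pin} is that, for the conformally coupled massless field in four dimensions, a non trivial choice of the renormalization constants turns the $k$-th Wick power into a conformally covariant field of weight $k$.

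The difficulty is that $H$ is built out of geodesics, and a conformal transformation bends those that are not null. In \cite{Pin} the squared geodesic distance of one metric is expanded to fourth order in terms of the geodesics of the other. This is combined with expansions of the conformal factor and of the two van Vleck--Morette determinants, and the terms which depend on the direction cancel by the transformation law of the Ricci tensor. A detailed computation of this kind had been made by Phillips and Hu \cite{PH}, who recovered a formula of Page \cite{Page}. The same curvature corrections have recently been studied in operator product expansions, by expanding geodesics in conformally flat and ambient spaces \cite{DKU}, where the covariant Wick square is also discussed, and by perturbing the flat metric \cite{CPS}.

Here we avoid the comparison altogether. Under a conformal transformation a two-point function $\om(x,y)$ is multiplied by a function of $x$ and by a function of $y$. Hence the matrix $\partial_x\partial_y\log\om$ does not change, and neither does
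$$
J_\om(x,y)=\frac{\det\big(\partial_x\partial_y\log\om(x,y)\big)}{(8\pi^2\om(x,y))^4\,\sqrt{|\det\bg(x)|}\,\sqrt{|\det\bg(y)|}}\;.
$$
A first order expansion of a determinant, made in a single metric, gives
$$
\om\big(\no{\varphi^2}_H(x)\big)+\frac{R(x)}{288\pi^2}=\frac16\lim_{y\to x}\om(x,y)\big(1-J_\om(x,y)\big)
$$
along spacelike directions. The right hand side has weight two by inspection, and this is all that the theorem requires.

We have not met this formula in the literature, but its ingredients have precedents. The function $J_\om$ is modelled on Bergman's biholomorphic invariant $\det(\partial\bar\partial\log K)/K$ \cite{Bergman}. The reflection $Q$ used below is the curved version of the inversion tensor of conformal field theory \cite{OP}. Mixed derivatives of a power of the propagator were used in \cite{SAK} to recover the metric. The setting, the contents of Lemma \ref{states} and Proposition \ref{functor}, and the idea of shifting $H$ by a multiple of $R$ come from \cite{Pin}. No result of that paper is assumed. We rely on the same background as it does, namely the covariance of the wave operator, Radzikowski's theorem and the algebra of Hollands and Wald, and we state these facts where they are used.

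After recalling the definitions, we prove the formula above in the second section. The theorem is deduced in the third section, and the fourth contains a check of the constant. The appendix recalls two standard facts about the Hadamard coefficients.

\ssb{Conformal embeddings and conformal fields}
A spacetime $(M,\bg)$ is smooth, four dimensional, oriented, time oriented and globally hyperbolic. The signature is $(-,+,+,+)$ and the curvature conventions are those of \cite{Wald}. Spacetimes are the objects of the category {\sf CLoc}. Its morphisms $\psi:(M,\bg)\to(M',\bg')$ are the embeddings which preserve both orientations, have open and causally convex image, and satisfy $\bg'=\Om^2\psi_*\bg$ on $\psi(M)$ for a smooth $\Om>0$. They act on $f\in C_0^\infty(M)$ by
$$
\psi_*^{(\lambda)}f:=\Om^{-\lambda}\,(f\circ\psi^{-1}),\qquad\text{extended by zero to }M'.
$$
When one morphism is considered we identify $M$ with $\psi(M)$, so that on $M$
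$$
\bg'=\Om^2\bg,\qquad d\mu_{\bg'}=\Om^4d\mu_\bg,\qquad \psi_*^{(\lambda)}f=\Om^{-\lambda}f .
$$
A prime always refers to the target spacetime.

\begin{definition}\label{field}
Let $(M,\bg)\mapsto\cW(M,\bg)$, $\psi\mapsto\alpha_\psi$ be a functor from {\sf CLoc} to the unital $*$-algebras with injective unital $*$-homomorphisms. A {\bf conformally covariant field of weight $\lambda$} is a family of linear maps $\Phi:C_0^\infty(M)\to\cW(M,\bg)$, one for each spacetime, such that
$$
\alpha_\psi(\Phi(f))=\Phi'\big(\psi_*^{(4-\lambda)}f\big)
$$
for every morphism $\psi$ and every $f$.
\end{definition}

\section{The model: Two-point functions of the conformal scalar field}

Let $P_\bg=-\Box_\bg+R_\bg/6$. For each $f\in C_0^\infty(M)$ there is exactly one smooth solution $\Delta_\pm f$ of $P_\bg\phi=f$ supported in the causal future, respectively past, of $\supp f$ \cite{BGP}. Put $E=\Delta_--\Delta_+$ and $E(f,h)=\int f\,Eh\,d\mu_\bg$. The CCR algebra $\cA(M,\bg)$ is the unital $*$-algebra with generators $\varphi(f)$, linear in $f$, and relations
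$$
\varphi(f)^*=\varphi(\bar f),\qquad\varphi(P_\bg f)=0,\qquad[\varphi(f),\varphi(h)]=iE(f,h)\,\bI .
$$
We denote a quasifree state and the kernel of its two-point function, taken with respect to $d\mu_\bg$, by the same letter $\om$. By a {\bf Hadamard state} we mean a quasifree state with
$$
{\rm WF}(\om)=\{(x,k;y,-l)\;:\;(x,k)\sim(y,l),\ k\neq0\text{ null and future directed}\},
$$
where $\sim$ means that the two covectors lie on one integral curve of the Hamiltonian vector field of $g^{ab}k_ak_b$. Such states exist on every spacetime by the deformation argument of \cite{FNW}.

\ssb{Conformal transformation of the states}
We need the classical identity $P_{\bg'}=\Om^{-3}P_\bg\,\Om$ \cite[Appendix D]{Wald}.

\begin{lemma}\label{states}
For every morphism $\psi$, the rule $\varphi(f)\mapsto\varphi'(\Om^{-3}f)$ defines a $*$-homomorphism $\cA(M,\bg)\to\cA(M',\bg')$. It pulls a Hadamard state $\om'$ back to a Hadamard state $\om=\psi^*\om'$, and
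\begin{equation}\label{pull}
\om(x,y)=\Om(x)\,\Om(y)\,\om'(x,y).
\end{equation}
\end{lemma}

\begin{proof}
The function $\Om\,(\Delta'_\pm\Om^{-3}f)|_M$ solves $P_\bg\phi=f$ and, by causal convexity, has the support property of $\Delta_\pm f$. The two therefore coincide, whence $E(f,h)=E'(\Om^{-3}f,\Om^{-3}h)$. Since also $\Om^{-3}P_\bg f=P_{\bg'}(\Om^{-1}f)$, the relations are preserved. The pulled back state is quasifree, and $d\mu_{\bg'}=\Om^4d\mu_\bg$ gives \eqref{pull}.

A smooth positive factor does not change a wave front set. Multiplying the Hamiltonian $g^{ab}k_ak_b$ by $\Om^{-2}$ only reparametrizes the integral curves in its zero set, and a null geodesic of $M'$ with endpoints in $M$ stays in $M$. Hence $\om$ is a Hadamard state.
\end{proof}

\ssb{The Hadamard parametrix}
We work in a small geodesically convex neighborhood, and use one chart for both points $x$ and $y$. Put $\xi=y-x$ and $\rho=\sqrt{|\det g_{ab}|}$. For a function $F(x,y)$, let $DF$ be the $4\times4$ matrix
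$$
(DF)_{ab}=\frac{\partial^2F}{\partial x^a\,\partial y^b}\;.
$$
Let $\si(x,y)$ be half of the signed squared geodesic distance, $\si_a=\partial\si/\partial x^a$ and $\si^a=g^{ab}(x)\si_b$. Let $u(x,y)$ be the positive square root of the van Vleck--Morette determinant. These smooth functions satisfy (see \cite{PPV} and the appendix)
\begin{align}
\si^a\si_a&=2\si, & \si&=\tfrac12\,g_{ab}(x)\,\xi^a\xi^b+O(|\xi|^3),\label{sigma}\\
\det D\si&=-u^2\rho(x)\rho(y), & u&=1+\tfrac1{12}R_{ab}(x)\,\xi^a\xi^b+O(|\xi|^3),\label{u}
\end{align}
where the first equation in \eqref{u} is the definition of $u$. The Hadamard parametrix is
$$
H=\frac1{8\pi^2}\Big(\frac{u}{\si_\epsilon}+v\log\frac{\si_\epsilon}{\mu^2}\Big).
$$
Here $\mu$ is a fixed length and $\si_\epsilon$ indicates the usual $i\epsilon$ prescription, which can be dropped where $\si>0$. The function $v$ is smooth, and the only other property of it that we use is that $v(x,x)=0$ for all $x$, as recalled in the appendix.

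By Radzikowski's theorem \cite[Theorem 5.1]{Rad} (see also \cite{Moretti}), for every Hadamard state the difference $w:=\om-H$ is smooth near the diagonal. We define the smooth function
\begin{equation}\label{m}
m_\om(x):=w(x,x)+\frac{R(x)}{288\pi^2}\;.
\end{equation}

\ssb{A conformally invariant determinant}
The next lemma is the core of the proof. It concerns one metric only, and it expresses $m_\om$ without reference to geodesics or curvature. Logarithms are taken on the principal branch.

\begin{lemma}\label{key}
Let $\om$ be a Hadamard state, and let $y(r)$ be any smooth curve with $y(0)=x$ and $\bg(\dot y(0),\dot y(0))>0$. Then
\begin{equation}\label{J}
J_\om:=\frac{\det(D\log\om)}{(8\pi^2\om)^4\,\rho(x)\rho(y)}
\end{equation}
is defined at $(x,y(r))$ for small $r>0$, and
\begin{equation}\label{formula}
m_\om(x)=\frac16\,\lim_{r\downarrow0}\;\big[\om\,(1-J_\om)\big](x,y(r)).
\end{equation}
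\end{lemma}

\begin{proof}
All functions are evaluated at $(x,y(r))$ after differentiation, and all limits are for $r\downarrow0$. By \eqref{sigma}, $\si$ is positive and of exact order $r^2$, and $(D\si)_{ab}\to-g_{ab}$. Moreover $\xi^a/\sqrt{2\si}$ and $-\si^a/\sqrt{2\si}$ both tend to the unit vector $n^a$ in the direction of $\dot y(0)$. Write
$$
\om=\frac{G}{8\pi^2\si},\qquad G=u+8\pi^2\si w+\si v\log\frac{\si}{\mu^2}\;.
$$
The first two terms of $G$ are smooth, and their sum is $1+\frac12N_{ab}\xi^a\xi^b+O(|\xi|^3)$ with
$$
N_{ab}=\tfrac16R_{ab}(x)+8\pi^2w(x,x)\,g_{ab}(x).
$$
Since $\si v$ is smooth and $O(|\xi|^3)$, the derivatives of order $j=0,1,2$ of the third term are $O(r^{3-j}|\log r|)$. Hence
\begin{equation}\label{limits}
u=1+\tfrac16\si R_{ab}n^an^b+o(\si),\qquad G=1+\si N_{ab}n^an^b+o(\si),\qquad D\log G\to-N .
\end{equation}
In particular $\om$ is smooth with positive real part near $(x,y(r))$, so that $J_\om$ is defined.

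Differentiating $\si^c\si_c=2\si$ in $y^b$ gives $\partial\si/\partial y^b=\si^c(D\si)_{cb}$. Therefore
$$
\si\,D\log\si=Q\,D\si,\qquad Q_a{}^c:=\delta_a^c-\frac{\si_a\si^c}{\si}\;\longrightarrow\;\delta_a^c-2n_an^c .
$$
Again because $\si^c\si_c=2\si$, the matrix $Q$ is a reflection: $Q^2=1$ and $\det Q=-1$. Thus
$$
\si\,D\log\om=-Q\,(1-\si Z)\,D\si,\qquad Z:=Q\,(D\log G)\,(D\si)^{-1}.
$$
Taking determinants and using \eqref{u}, we obtain the exact identity
$$
J_\om=u^2\,G^{-4}\det(1-\si Z).
$$
By \eqref{limits} the matrix $Z$ converges, and $\tr Z\to(g^{ab}-2n^an^b)N_{ab}$. Expanding the three factors to first order in $\si$,
\begin{align*}
\frac{1-J_\om}{\si}\;\longrightarrow\;&-\tfrac13R_{ab}n^an^b+4N_{ab}n^an^b+(g^{ab}-2n^an^b)N_{ab}\\
&=\tfrac16R(x)+48\pi^2w(x,x)=48\pi^2m_\om(x).
\end{align*}
Since $\si\om\to1/8\pi^2$, this is \eqref{formula}.
\end{proof}

\begin{proposition}\label{weight}
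If $\psi$ is a morphism, $\om'$ is a Hadamard state and $\om=\psi^*\om'$, then $m_\om=\Om^2\,m_{\om'}$ on $M$.
\end{proposition}

\begin{proof}
By \eqref{pull}, $\log\om-\log\om'=\log\Om(x)+\log\Om(y)$, which $D$ annihilates. The denominator of \eqref{J} is unchanged too, because $\rho'=\Om^4\rho$. So $J_\om=J_{\om'}$. The two metrics have the same spacelike vectors, hence \eqref{formula} holds for both states along the same curve, and $\om/\om'\to\Om(x)^2$.
\end{proof}

\section{Wick powers as natural transformations}

It remains to pass from expectation values to fields. We first make precise how a morphism acts on the algebra which contains the Wick powers.

\ssb{The extended algebra}
Let $\cT^n(M)$ be the space of symmetric, compactly supported generalized functions on $M^n$ whose wave front set contains no point with all $n$ covectors in the closed future cones, or all in the closed past cones. It depends only on the conformal class of $\bg$. Put $c_{n,j}=n!/(2^jj!\,(n-2j)!)$. We use the following facts from \cite[Sections 2 and 3]{HW}, which build on \cite{BF}.

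\begin{itemize}
\item[(a)] In the GNS representation of a Hadamard state $\om$, the normal ordered products $W_n^\om=\no{\varphi(x_1)\cdots\varphi(x_n)}_\om$ can be smeared with $t\in\cT^n(M)$. They act on the microlocal domain of smoothness, which is defined by regularity and wave front set conditions involving the metric only through its light cones. The identity and the operators $W_n^\om(t)$ span a $*$-algebra $\cW(M,\bg)\supset\cA(M,\bg)$.

\item[(b)] Two Hadamard states have a smooth difference $\om_2-\om_1$, and their algebras are canonically identified by
\begin{equation}\label{change}
W_n^{\om_1}(t)=\sum_{2j\le n}c_{n,j}\,W^{\om_2}_{n-2j}\big(\langle(\om_2-\om_1)^{\otimes j},t\rangle\big),
\end{equation}
where the bracket integrates $2j$ arguments with $d\mu_\bg$.

\item[(c)] An isometric morphism $\psi$ induces an injective unital $*$-homomorphism, given by $W_n^{\psi^*\om'}(t)\mapsto W_n^{\om'}(\psi_*t)$.
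\end{itemize}

For $n\ge1$ let $\no{\varphi^n}_\om(f):=W^\om_n\big(f(x_1)\,\delta_\bg(x_1,x_2)\cdots\delta_\bg(x_{n-1},x_n)\big)$, where $\delta_\bg$ is the delta function relative to $d\mu_\bg$. Let $\no{\varphi^0}_\om(f):=\int f\,d\mu_\bg\;\bI$.

\begin{proposition}\label{functor}
With $\om=\psi^*\om'$, the formula
\begin{equation}\label{alpha}
\alpha_\psi\big(W_n^\om(t)\big)=W_n^{\om'}\big((\Om^{-3})^{\otimes n}\,t\big)
\end{equation}
extends the map of Lemma \ref{states}, does not depend on $\om'$, and makes $\cW$ a functor on {\sf CLoc}. For every $n\geq0$,
\begin{equation}\label{normal}
\alpha_\psi\big(\no{\varphi^n}_\om(f)\big)=\no{\varphi'^{\,n}}_{\om'}(\Om^{n-4}f).
\end{equation}
\end{proposition}

\begin{proof}
A morphism is a rescaling $(M,\bg)\to(M,\Om^2\bg)$ followed by an isometric morphism, and the latter is covered by (c). For a rescaling, the map of Lemma \ref{states} is an isomorphism which matches $\om$ with $\om'$, so it identifies the two GNS representations. The operator valued distributions $W_n^\om$ and $W_n^{\om'}$ then differ only by the smooth positive factor $\Om^{\otimes n}$. Such a factor affects neither the domain in (a) nor $\cT^n(M)$. Hence the two sides define the same algebra of operators, and \eqref{alpha} is its identity map.

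By \eqref{pull} and $d\mu_{\bg'}=\Om^4d\mu_\bg$, the map \eqref{alpha} respects \eqref{change}, so it does not depend on $\om'$. The composition law holds because it holds for $\psi_*^{(3)}$ and for the pull back of states. Finally $\delta_\bg=\Om^4\delta_{\bg'}$, so the power of $\Om$ in \eqref{normal} is $-3n+4(n-1)=n-4$. For $n=0$, \eqref{normal} is the change of the volume element.
\end{proof}

\ssb{Conformal covariance of the Wick powers}
The local Wick powers $\no{\varphi^k}_H$ are normal ordered with respect to $H$. As elements of $\cW(M,\bg)$ they are given by \eqref{change}, with $H$ in place of $\om_1$ and any Hadamard state $\om$ in place of $\om_2$. In terms of formal power series in $z$ this reads
\begin{equation}\label{local}
\sum_k\frac{z^k}{k!}\,\no{\varphi^k}_H(x)=e^{z^2w(x,x)/2}\,\sum_k\frac{z^k}{k!}\,\no{\varphi^k}_\om(x).
\end{equation}
The renormalization freedom \cite[Section 5]{HW} consists in replacing them by
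\begin{equation}\label{freedom}
\Phi^k(x)=\no{\varphi^k}_H(x)+\sum_{i=0}^{k-2}\binom ki\,C_{k-i}(x)\,\no{\varphi^i}_H(x),
\end{equation}
where $C_l$ is a real scalar, polynomial in the curvature and its derivatives, which is multiplied by $\lambda^{-l}$ under a rigid dilation $\bg\to\lambda^2\bg$.

\begin{theorem}[Pinamonti]
Choose in \eqref{freedom}
$$
C_{2j}=\frac{(2j)!}{2^j\,j!}\Big(\frac{R}{288\pi^2}\Big)^j,\qquad C_{2j+1}=0 .
$$
Then, for every $k$, $\Phi^k$ is a conformally covariant field of weight $k$ in the sense of Definition \ref{field}. For no $k\ge2$ does $\no{\varphi^k}_H$ itself have this property.
\end{theorem}

\begin{proof}
These $C_l$ are of the allowed form, and their effect is to multiply \eqref{local} by $\exp(z^2R/576\pi^2)$. By \eqref{m}, for every Hadamard state $\om$,
$$
\Phi^k(f)=\sum_{2j\le k}c_{k,j}\,\no{\varphi^{k-2j}}_\om\big(m_\om^j\,f\big).
$$
Given $\psi$, take a Hadamard state $\om'$ on the target and let $\om=\psi^*\om'$. By \eqref{normal} and Proposition \ref{weight},
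$$
\alpha_\psi\big(\Phi^k(f)\big)=\sum_{2j\le k}c_{k,j}\,\no{\varphi'^{\,k-2j}}_{\om'}\big(\Om^{k-2j-4}\,\Om^{2j}m_{\om'}^j\,f\big)=\Phi'^{\,k}\big(\psi_*^{(4-k)}f\big).
$$
This proves the first claim.

Suppose that $\no{\varphi^k}_H$ were also covariant of weight $k$, for some $k\geq2$. The difference $\Phi^k-\no{\varphi^k}_H$ vanishes on Minkowski space, so it would vanish on every rescaling of it. By Wick's theorem, $[\no{\varphi^n}_H(f),\varphi(h)]=in\,\no{\varphi^{n-1}}_H(f\,Eh)$. Commuting the difference $k-2$ times with $\varphi(h)$, we would get
$$
\int f\,R\,(Eh)^{k-2}\,d\mu_\bg=0\qquad\text{for all }f,h .
$$
This is false for a rescaling with $R\not\equiv0$. Indeed every solution with compactly supported Cauchy data is of the form $Eh$, so $Eh$ can be made non zero at any given point.
\end{proof}

\section{Final comments}

The right hand side of \eqref{formula} does not contain $\mu$, so the fields $\Phi^k$ do not depend on this scale. The transformation law of the parametrix, on which the original proof rests, is now a consequence. For a rescaling, \eqref{pull} and Proposition \ref{weight} give
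$$
\lim_{y\to x}\Big(\frac{H(x,y)}{\Om(x)\Om(y)}-H'(x,y)\Big)=w'(x,x)-\frac{w(x,x)}{\Om(x)^2}=\frac1{288\pi^2}\Big(\frac{R_\bg}{\Om^2}-R_{\bg'}\Big)(x),
$$
in agreement with \cite[eq.~(2.16)]{PH}.

The coefficient of $R$ in the Wick square is printed in \cite{Pin} as $-1/(12\pi)^2$, which is $-2$ times ours. This matches the appendix of that paper, where $u$ is twice the square root of the van Vleck--Morette determinant and the Ricci term in its expansion has the opposite sign. The statement of the theorem in \cite{Pin} does not involve the value.

Our value can be checked on de Sitter space of unit radius, where $R=12$. At a small spacelike distance $s$, the conformal vacuum and the coefficient $u$ are
$$
\om=\frac1{16\pi^2\sin^2(s/2)},\qquad u=\Big(\frac{s}{\sin s}\Big)^{3/2}.
$$
Hence $w(x,x)=\frac1{4\pi^2}\big(\frac1{12}-\frac14\big)=-R/288\pi^2$, that is $m_\om=0$. This is what \eqref{formula} predicts, because the state is locally a conformal image of the Minkowski vacuum, for which $J_\om=1$ identically.

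\appendix
\section{The Hadamard coefficients near the diagonal}

The two facts below are standard \cite{PPV,DF}. We recall their derivation in order to fix the signs.

\ssb{The coefficient $u$}
In normal coordinates centered at $x$ one has $\si_a=-\eta_{ab}y^b$, with $\eta$ the Minkowski metric. So $D\si=-\eta$ and $u=\rho(y)^{-1/2}$. The expansion $\rho(y)=1-\frac16R_{ab}y^ay^b+O(|y|^3)$ of the volume element gives \eqref{u} in this chart. It then holds in every chart, since $u$ is a scalar and $u-1$ vanishes to second order on the diagonal. As $u$ is symmetric, it also follows that $\Box u=R/6$ on the diagonal, in either argument.

\ssb{The coefficient $v$}
The function $v$ is a smooth resummation of the Hadamard series $\sum_n v_n\si^n$, so $v(x,x)=v_0(x,x)$. The first coefficient obeys the transport equation
$$
2\si^a\partial_av_0+(\Box\si-2)\,v_0=P_\bg u ,
$$
with all derivatives acting on $x$. On the diagonal $\si^a=0$, $\Box\si=4$ and $P_\bg u=-R/6+R/6=0$. Hence $v(x,x)=0$.

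\end{document}
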